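\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ov}{\overline{v}}
\newcommand{\uv}{\underline{v}}
\newcommand{\cS}{\mathcal{S}}
\allowdisplaybreaks

\begin{document}

\title{Global dynamics of competition models with symmetric nonlocal dispersals: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bai and Li classified the global dynamics of two-species Lotka-Volterra competition models with symmetric nonlocal dispersals when the competition coefficients satisfy $0<bc\leq 1$. We give a short, self-contained proof of their theorem. A single $L^3$ estimate, applied to the upper and lower limits of a family of solutions, yields the existence, continuity, uniqueness and global stability of the limiting steady state together. Principal eigenfunctions and the theory of monotone systems are not needed. We also give a short proof that every solution converges when there is a continuum of steady states.
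\end{abstract}

\section{Introduction}

The outcome of competition in a heterogeneous habitat depends on how the competitors move. When individuals can cover long distances in one step, their dispersal is usually modeled by an integral operator \cite{HMMV}. This paper is concerned with the system
\begin{equation}\label{original}
\begin{cases}
u_t= d \mathcal{K}[u]  +u(m(x)- u- c v) &\textrm{in } \bar\Omega\times[0,\infty),\\
v_t= D \mathcal{P}[v]  +v(M(x)-b u-  v) &\textrm{in } \bar\Omega\times[0,\infty),
\end{cases}
\end{equation}
for the densities $u,v$ of two species in a smooth bounded domain $\Omega\subset\mathbb R^n$. Here $d,D,b,c$ are positive constants and
$$
\mathcal K[\phi]=\int_\Omega k(x,y)\phi(y)dy-a_d(x)\phi(x),\quad
\mathcal P[\phi]=\int_\Omega p(x,y)\phi(y)dy-a_D(x)\phi(x).
$$
The operators are of no flux type or of lethal type:
\begin{itemize}
\item[\textbf{(N)}] $a_d(x)=\int_\Omega k(y,x)dy$ and $a_D(x)=\int_\Omega p(y,x)dy$;
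\item[\textbf{(D)}] $a_d\equiv a_D\equiv1$.
\end{itemize}
Our standing assumptions are the following.
\begin{itemize}
\item[\textbf{(C1)}] $m,M\in C(\bar\Omega)$.
\item[\textbf{(C2)}] $k,p\in C(\bar\Omega\times\bar\Omega)$ are nonnegative, and $k(x,x),\,p(x,x)>0$ in $\bar\Omega$.
\item[\textbf{(C3)}] $k(x,y)=k(y,x)$ and $p(x,y)=p(y,x)$.
\end{itemize}
In \cite{BL} it is also assumed that $m,M$ are nonconstant and that the kernels have unit mass. Neither condition is used here.

Suppose that each species survives on its own. That is, (\ref{original}) has two {\it semi-trivial steady states} $(u_d,0)$ and $(0,v_D)$, with $u_d,v_D$ continuous and positive in $\bar\Omega$. Set
$$
\mu=\sup\mathrm{Re}\,\sigma(D\mathcal P+M-bu_d),\qquad
\nu=\sup\mathrm{Re}\,\sigma(d\mathcal K+m-cv_D).
$$
As in \cite{BL}, $(u_d,0)$ is {\it locally unstable}, {\it neutrally stable} or {\it locally stable} according as $\mu>0$, $\mu=0$ or $\mu<0$. The sign of $\nu$ plays the same role for $(0,v_D)$. Initial data $(u_0,v_0)$ and steady states are always nonnegative and continuous in $\bar\Omega$. A steady state is {\it globally asymptotically stable} if, in the uniform norm, it is Lyapunov stable and attracts every solution with $u_0\not\equiv0$ and $v_0\not\equiv0$.

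For weak competition with random diffusion, Lou \cite{Lou} conjectured that local stability implies global stability, and He and Ni \cite{HeNi} proved this for $0<bc\leq1$. The nonlocal counterpart is the following theorem of Bai and Li \cite[Theorem 1.1]{BL}. {\it Our main purpose} is to give a simpler proof of it.

\begin{thm}\label{thm-main}
Let \textbf{(C1)}--\textbf{(C3)} hold, let $0<bc\leq1$, and suppose that $(u_d,0)$ and $(0,v_D)$ exist. For operators of either type \textbf{(N)} or \textbf{(D)}, exactly one of the following occurs.
\begin{itemize}
\item[(i)] $\mu>0$ and $\nu>0$. Then (\ref{original}) has exactly one positive steady state, and it is globally asymptotically stable.
\item[(ii)] $\mu>0\geq\nu$. Then $(0,v_D)$ is globally asymptotically stable.
\item[(iii)] $\nu>0\geq\mu$. Then $(u_d,0)$ is globally asymptotically stable.
\item[(iv)] $\mu\leq0$ and $\nu\leq0$. Then
\begin{equation}\label{degenerate}
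bc=1\quad\textrm{and}\quad bu_d=v_D,
\end{equation}
and $(su_d,(1-s)v_D)$ is a steady state for every $s\in[0,1]$.
\end{itemize}
\end{thm}

The difficulty is that (\ref{original}) does not regularize. Orbits have no obvious compactness, and principal eigenfunctions may fail to exist. The only earlier proof we know is that of \cite{BL} and its later version \cite{BL2}. It builds upper and lower solutions from the eigenfunctions of perturbed operators, and uses the monotone scheme of \cite{BL0} to reduce the dynamics to counting positive steady states. It also relies on the theory of the single-species equation, and on the continuity of bounded positive steady states, adapted from \cite{HNS}. Cubic integral inequalities inspired by \cite{HeNi} are then applied three times: to the signs of $\mu$ and $\nu$, to uniqueness, and to nonexistence.

We keep the cubic inequality of \cite{BL}, which is Lemma \ref{lm-form}(ii) below. The new point is to {\it apply it directly to the upper and lower limits, as $t\to\infty$, of a whole family of solutions}. The gaps $w$ and $z$ between these limits, for $u$ and $v$ respectively, turn out to satisfy
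$$
\|w\|_{L^3}\leq c\|z\|_{L^3}\leq bc\|w\|_{L^3}.
$$
Unless (\ref{degenerate}) holds, the gaps vanish, and the family converges uniformly to one continuous steady state. All four cases follow from this fact. No steady state has to be constructed beforehand, and none of the auxiliary theorems above is used.

The other tools also have precedents. The limits are the half-relaxed limits of Barles and Perthame \cite{BP}, and the way we obtain inequalities for them is the fluctuation method, as in \cite{TZ}. Lemma \ref{lm-form}(i) is the well-known nonlocal Picone inequality, cf.\ \cite{FS}. The geometric mean in Proposition \ref{prop-limits} is in the spirit of average Lyapunov functions \cite{Hutson}. The last step of Proposition \ref{prop-gap} is the analogue of the continuity lemma in \cite{HNS}. All of these ingredients are proved below in the form needed.

The later version \cite[Theorem 1.2]{BL2} adds a convergence statement to case (iv), proved by energy estimates and repeated comparison arguments. {\it Our second purpose} is to give a short proof of this as well.

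\begin{thm}\label{thm-neutral}
In case (iv) of Theorem \ref{thm-main}, every solution with $(u_0,v_0)\not\equiv(0,0)$ converges uniformly to $(su_d,(1-s)v_D)$ for some $s\in[0,1]$.
\end{thm}

For this we use a weighted Volterra functional of the kind employed by Ni, Shi and Wang \cite{NSW} for random diffusion. See also \cite{SX} for an entropy method in a homogeneous model with a continuum of equilibria. The variants of (\ref{original}) with location-dependent competition or mixed dispersal, also studied in \cite{BL}, are not discussed here.

Section 2 contains two elementary lemmas. Theorem \ref{thm-main} is proved in Section 3, and Theorem \ref{thm-neutral} in Section 4.

\section{Preliminaries}

The hypotheses of Theorem \ref{thm-main} are in force from now on, and integrals without limits are over $\Omega$. Write
$$
K\phi=d\int k(\cdot,y)\phi(y)dy,\qquad A=d\mathcal K+m=K+a,\qquad B=D\mathcal P+M,
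$$
where $a=m-da_d\in C(\bar\Omega)$. Then $A$ and $B$ are bounded and self-adjoint on $L^2(\Omega)$, and
$$
u_t=Au-(u+cv)u,\quad v_t=Bv-(v+bu)v,\quad Au_d=u_d^2,\quad Bv_D=v_D^2.
$$
The problem is symmetric under the exchange of $(u,A,c,u_d,\nu)$ with $(v,B,b,v_D,\mu)$. {\it Every statement about the first species will also be used for the second.}

For $q\in L^\infty(\Omega)$, we write
$$
A\preceq q\qquad\textrm{if}\qquad \int\psi A\psi\leq\int q\psi^2\quad\textrm{for all }\psi\in L^\infty(\Omega).
$$
The number $\nu$ is the supremum of the Rayleigh quotient of $A-cv_D$, so that
\begin{equation}\label{sign}
\nu\leq0\iff A\preceq cv_D.
\end{equation}
Here it does not matter whether the spectrum is taken in $C(\bar\Omega)$ or in $L^2(\Omega)$. Since $K$ is compact, in both spaces it consists of the range of $a-cv_D$ and of eigenvalues outside this range, whose eigenfunctions are continuous.

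Note that by \textbf{(C2)}, $k(x,y)>0$ whenever $|x-y|$ is smaller than a fixed constant. The first lemma collects the consequences of symmetry.

\begin{lem}\label{lm-form}
Let $\phi,\psi$ be bounded and measurable, with $\inf\phi>0$.
\begin{itemize}
\item[(i)] $\displaystyle\int\psi A\psi\leq\int\frac{A\phi}{\phi}\psi^2$. In particular, $A\phi\leq q\phi$ implies $A\preceq q$.
\item[(ii)] If $\psi\geq\phi$, then $\displaystyle\int\Big(\frac{A\psi}{\psi}-\frac{A\phi}{\phi}\Big)(\psi-\phi)^2\leq0$, with equality only if $\psi/\phi$ is constant a.e.
\item[(iii)] If $A\psi\geq\psi^2$ a.e.\ and $A\preceq\psi$, then $\psi=u_d$ a.e.
\end{itemize}
\end{lem}

\begin{proof}
Let $r=\psi/\phi$. For bounded measurable $g$, exchanging $x$ and $y$ gives
\begin{equation}\label{identity}
\int g\,(\phi A\psi-\psi A\phi)
=-\frac d2\iint k(x,y)\phi(x)\phi(y)[g(x)-g(y)][r(x)-r(y)]\,dxdy.
\end{equation}
For (i), take $g=r$. For (ii), take $g=(r-1)^2/r$, which is strictly increasing in $r\geq1$. Equality forces $r(x)=r(y)$ for almost all nearby $x,y$, so $r$ is constant a.e., since $\Omega$ is connected. For (iii), we have
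$$
\int u_d\psi^2\leq\int u_dA\psi=\int\psi u_d^2,\qquad
\int u_d^3=\int u_dAu_d\leq\int\psi u_d^2.
$$
Adding these gives $\int u_d(\psi-u_d)^2\leq0$.
\end{proof}

Next, let $R$ be any constant so large that $A1,B1,u_d,v_D\leq R$ and $\int u_d,\int v_D\geq1/R$. Choose $\Lambda>0$ such that
$$
f(x,u,v)=u(\Lambda+a(x)-u-cv)
$$
is nondecreasing in $u$ for $u,v\in[0,R]$. On this range $f$ is nonnegative and nonincreasing in $v$. The equation for $u$ is equivalent to
\begin{equation}\label{duhamel}
u(x,t)=e^{-\Lambda t}u_0(x)+\int_0^te^{-\Lambda\tau}\big[Ku+f(\cdot,u,v)\big](x,t-\tau)\,d\tau.
\end{equation}
If $0\leq u,v\leq R$, the bracket lies between $0$ and $R(A1+\Lambda-R)\leq\Lambda R$. Hence, for data with $0\leq u_0,v_0\leq R$, Picard iteration gives a unique global solution, which satisfies $0\leq u,v\leq R$. It depends continuously on the data on bounded time intervals.

The second lemma is a Harnack-type inequality for these solutions.

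\begin{lem}\label{lm-harnack}
There is $\gamma=\gamma(R)>0$ such that $\min_{\bar\Omega}u(\cdot,t)\geq\gamma\int u(\cdot,t)$ for all $t\geq1$ and all solutions with $0\leq u_0,v_0\leq R$.
\end{lem}

\begin{proof}
Since $\bar\Omega$ is compact and connected and $k>0$ near the diagonal, some power $K^\ell$ has a continuous, strictly positive kernel on $\bar\Omega\times\bar\Omega$. From $u_t\geq Ku-\Lambda u$ we obtain, for some $\gamma_0>0$,
$$
u(\cdot,t)\geq e^{-\Lambda}e^{K}u(\cdot,t-1)\geq\frac{e^{-\Lambda}}{\ell!}K^\ell u(\cdot,t-1)\geq\gamma_0\int u(\cdot,t-1).
$$
Also $\frac{d}{dt}\int u\leq\int uA1\leq R\int u$, so we may take $\gamma=\gamma_0e^{-R}$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

Let $\cS_R$ be the family of all solutions whose data satisfy
$$
0\leq u_0,v_0\leq R,\qquad \int u_0\geq\frac1R\ \textrm{ if }\nu>0,\qquad \int v_0\geq\frac1R\ \textrm{ if }\mu>0.
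$$
This family is nonempty. It contains $(0,v_D)$ if $\nu\leq0$, and it contains $(u_d,0)$ if $\mu\leq0$. For $x\in\bar\Omega$, define
$$
\ou(x)=\lim_{T\to\infty}\sup\big\{u(y,t):\ (u,v)\in\cS_R,\ y\in\bar\Omega,\ |y-x|<1/T,\ t>T\big\}.
$$
Define $\uu$ with $\inf$ in place of $\sup$, and define $\ov,\uv$ likewise. Then $\ou$ is upper semicontinuous and $\uu$ is lower semicontinuous. Moreover, $\ou(x)$ and $\uu(x)$ are the largest and smallest limits of $u_j(x_j,t_j)$ along sequences
\begin{equation}\label{sequence}
(u_j,v_j)\in\cS_R,\qquad x_j\to x,\qquad t_j\to\infty.
\end{equation}

We first derive the inequalities satisfied by these limits.

\begin{prop}\label{prop-limits}
The following statements hold.
\begin{itemize}
\item[(i)] $A\ou\geq(\ou+c\uv)\ou$ and $A\uu\leq(\uu+c\ov)\uu$ at every point of $\bar\Omega$.
\item[(ii)] Either $\min_{\bar\Omega}\uu>0$ or $\uu\equiv0$. In both cases $A\preceq\uu+c\ov$.
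\end{itemize}
\end{prop}

\begin{proof}
(i) Evaluate (\ref{duhamel}) along a sequence (\ref{sequence}) with $u_j(x_j,t_j)\to\ou(x)$. For fixed $\tau$, the upper limit of the bracket is at most $K\ou(x)+f(x,\ou(x),\uv(x))$, by Fatou's lemma and the monotonicity of $f$. Fatou's lemma in $\tau$ then gives
$$
\Lambda\ou(x)\leq K\ou(x)+f(x,\ou(x),\uv(x)).
$$
This is the first inequality. Taking lower limits gives the second.

(ii) If $\min\uu>0$, apply (i) and Lemma \ref{lm-form}(i). Otherwise $u_j(x_j,t_j)\to0$ along some sequence (\ref{sequence}), and so $\int u_j(\cdot,t_j)\to0$ by Lemma \ref{lm-harnack}. Then $\int\uu=0$ by Fatou's lemma, and $\uu\equiv0$ by lower semicontinuity. We must show that $A\preceq c\ov$ in this case.

If $\nu\leq0$, then $\ov\geq v_D$ and (\ref{sign}) applies. Let $\nu>0$, and suppose that some bounded $\psi$ with $\int\psi^2=1$ satisfies $\int\psi A\psi>c\int\ov\psi^2$. By Fatou's lemma, there are $\delta>0$ and $T\geq1$ such that
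$$
\int\psi A\psi-c\int v(\cdot,t)\psi^2\geq\delta\qquad\textrm{for all }(u,v)\in\cS_R,\ t\geq T.
$$
For $(u,v)\in\cS_R$ and $t\geq1$, (\ref{duhamel}) and Lemma \ref{lm-harnack} give $u\geq\gamma e^{-\Lambda t}/R$. So we may set $G(t)=\exp\int\psi^2\ln u(\cdot,t)$. By Jensen's inequality and Lemma \ref{lm-harnack}, with $C=\|\psi\|_{L^\infty}^2/\gamma$,
$$
\min_{\bar\Omega}u\leq G\leq\int\psi^2u\leq C\min_{\bar\Omega}u.
$$
Hence, by Lemma \ref{lm-form}(i),
$$
\frac{G'}{G}=\int\psi^2\Big(\frac{Au}{u}-cv-u\Big)\geq\delta-CG\qquad\textrm{for }t\geq T.
$$
It follows that $C\min_{\bar\Omega}u\geq G\geq\min\{\gamma e^{-\Lambda T}/R,\ \delta/C\}$ for all $t\geq T$ and all members of $\cS_R$. This contradicts $\uu\equiv0$.
\end{proof}

Next we show that these inequalities leave no gap between the limits.

\begin{prop}\label{prop-gap}
If (\ref{degenerate}) fails, then $\ou=\uu$ and $\ov=\uv$ at every point of $\bar\Omega$.
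\end{prop}

\begin{proof}
Set $w=\ou-\uu\geq0$, $z=\ov-\uv\geq0$ and $q=\uu+c\ov$. Proposition \ref{prop-limits} says that
\begin{equation}\label{three}
A\ou\geq(q+w-cz)\ou,\qquad A\uu\leq q\uu,\qquad A\preceq q.
\end{equation}

{\it Step 1: the $L^3$ estimate.} We claim that
\begin{equation}\label{cubic}
\int(w-cz)w^2\leq0,
\end{equation}
with equality only if $\uu$ is a.e.\ a constant multiple of $\ou$. If $\min\uu>0$, then $w-cz\leq A\ou/\ou-A\uu/\uu$, and Lemma \ref{lm-form}(ii) applies. If $\uu\equiv0$, then $w=\ou$, and the integral is at most $\int(wAw-qw^2)\leq0$. This proves the claim.

By (\ref{cubic}) and H\"older's inequality, $\|w\|_{L^3}^3\leq c\int zw^2\leq c\|z\|_{L^3}\|w\|_{L^3}^2$. Together with the same estimate for the second species, this gives
\begin{equation}\label{key}
\|w\|_{L^3}\leq c\|z\|_{L^3}\leq bc\|w\|_{L^3}.
\end{equation}

{\it Step 2: $w=z=0$ a.e.} Otherwise, by (\ref{key}), both norms are positive, $bc=1$, and equality holds in (\ref{cubic}) and in H\"older's inequality, for both species. Thus, up to null sets, $w=cz$, and $\ou,\uu,\ov,\uv$ are all constant multiples of $w$. In particular $q=\ou+c\uv$ is a positive multiple of $\ou$. So (\ref{three}) gives $Aq\geq q^2$ and $A\preceq q$. By Lemma \ref{lm-form}(iii), $\ou+c\uv=q=u_d$ a.e. By symmetry, $\uv+b\ou=v_D$ a.e. Hence $bu_d=v_D$ and (\ref{degenerate}) holds, contrary to assumption.

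{\it Step 3: $w=z=0$ everywhere.} Now $Kw\equiv0$, so subtracting the first two inequalities in (\ref{three}) gives
\begin{equation}\label{pointwise}
(q-a)w+(w-cz)\ou\leq0\qquad\textrm{in }\bar\Omega.
\end{equation}
If $\min\uu>0$, then $q>a$, because $(q-a)\uu\geq K\uu>0$. If $\uu\equiv0$, then still $q\geq a$. Indeed, $q=c\ov$ is upper semicontinuous, so $\{q<a\}$ is open in $\bar\Omega$, and testing $A\preceq q$ with the indicator of this set shows that it is null.

Thus $w\leq cz$ wherever $w>0$, strictly if $\min\uu>0$. Likewise $z\leq bw$ wherever $z>0$, strictly if $\min\uv>0$. If $w$ or $z$ is positive at some point, then both are, and $w\leq cz\leq bcw\leq w$ there. This forces $\uu\equiv\uv\equiv0$. But then $q=cz=0$ a.e., and $A\preceq0$ contradicts $\int u_dAu_d=\int u_d^3>0$.
\end{proof}

The theorem can now be read off from the two propositions.

\begin{proof}[Proof of Theorem \ref{thm-main}]
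In case (iv), $\cS_R$ contains both semi-trivial steady states, so $\ou\geq u_d>0=\uu$. Proposition \ref{prop-gap} yields (\ref{degenerate}). The pair $(u,v)=(su_d,(1-s)v_D)$ then satisfies $u+cv=u_d$ and $v+bu=v_D$, so it is a steady state.

Conversely, (\ref{degenerate}) gives $Au_d=cv_Du_d$. Then $\nu\leq0$ by Lemma \ref{lm-form}(i) and (\ref{sign}), and likewise $\mu\leq0$. So (\ref{degenerate}) fails in cases (i)--(iii), and we may set $u^*=\ou=\uu$ and $v^*=\ov=\uv$. These functions are both upper and lower semicontinuous, hence continuous. They form a steady state by Proposition \ref{prop-limits}(i). Along every sequence (\ref{sequence}) we have $(u_j,v_j)(x_j,t_j)\to(u^*,v^*)(x)$. Since $\bar\Omega$ is compact, this means that
\begin{equation}\label{uniform}
\lim_{t\to\infty}\ \sup_{(u,v)\in\cS_R}\big(\|u(\cdot,t)-u^*\|_{L^\infty}+\|v(\cdot,t)-v^*\|_{L^\infty}\big)=0.
\end{equation}
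The families $\cS_R$ increase with $R$. Therefore $(u^*,v^*)$ does not depend on $R$, and it attracts every solution with $u_0\not\equiv0$ and $v_0\not\equiv0$.

In case (ii), $(0,v_D)\in\cS_R$, so $(u^*,v^*)=(0,v_D)$. In case (iii), $(u^*,v^*)=(u_d,0)$ for the same reason. In case (i), suppose that $v^*\equiv0$. Proposition \ref{prop-limits} then gives $Au^*=(u^*)^2$, $A\preceq u^*$ and $B\preceq bu^*$. So $u^*=u_d$ by Lemma \ref{lm-form}(iii), and $\mu\leq0$, a contradiction. Hence $v^*>0$, and likewise $u^*>0$. Any positive steady state is attracted to $(u^*,v^*)$ and so equals it.

Finally, in each of the three cases, $\cS_R$ contains all solutions starting near $(u^*,v^*)$ once $R$ is large. Lyapunov stability follows from (\ref{uniform}) for large times and from continuous dependence for bounded times.
\end{proof}

\section{Proof of Theorem \ref{thm-neutral}}

We first prove convergence in $L^2(\Omega)$, and then make it uniform by the pointwise argument of Section 3.

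\begin{proof}[Proof of Theorem \ref{thm-neutral}]
By symmetry we may assume that $u_0\not\equiv0$. Take $R\geq u_0,v_0$. Then $u>0$ for $t\geq1$ by Lemma \ref{lm-harnack}. Set $\xi=u/u_d$, $\eta=v/v_D$ and $\rho=\xi+\eta-1$. By (\ref{degenerate}),
$$
u_t=(A-u_d)u-u_d\rho u,\qquad v_t=(B-v_D)v-v_D\rho v.
$$
Let $h_s(r)=r-s-s\ln(r/s)$ for $s>0$, and $h_0(r)=r$. For $s\in[0,1]$ and $t\geq1$, put
$$
E_s(t)=\int u_d^2\,h_s(\xi)+c^3\int v_D^2\,h_{1-s}(\eta)\geq0,
$$
where only $s=1$ is allowed if $v_0\equiv0$. The first term has derivative $-sI-\int u_d^3(\xi-s)\rho$, where by (\ref{identity})
$$
I=\int\Big(\frac{Au}{u}u_d^2-u_dAu_d\Big)
=\frac d2\iint k(x,y)u_d(x)u_d(y)\frac{[\xi(x)-\xi(y)]^2}{\xi(x)\xi(y)}\,dxdy\geq0.
$$
Similarly, since $cv_D=u_d$, the second term has derivative at most $-\int u_d^3(\eta-1+s)\rho$. Therefore
\begin{equation}\label{entropy}
E_s'\leq-sI-\int u_d^3\rho^2.
\end{equation}

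Taking $s=1$, we find $t_j\to\infty$ along which $I\to0$ and $\rho\to0$ in $L^2$. Since $\xi$ is bounded, $\iint k(x,y)[\xi(x)-\xi(y)]^2\to0$ along $t_j$, and so $\xi K1-K\xi\to0$ in $L^2$. As $K$ is compact and $\min K1>0$, a subsequence of $\xi(\cdot,t_j)$ converges in $L^2$. The double integral vanishes for the limit, which is therefore a constant $s$. Along this subsequence $\eta\to1-s$ in $L^2$. Thus $s\in[0,1]$, and $s=1$ if $v_0\equiv0$.

By Lemma \ref{lm-harnack}, $\xi(\cdot,t_j)$ stays uniformly away from zero if $s>0$, and so does $\eta(\cdot,t_j)$ if $s<1$. Hence $E_s(t_j)\to0$, and (\ref{entropy}) gives $E_s(t)\to0$ as $t\to\infty$. For bounded $r$, $h_s(r)$ dominates a positive multiple of $(r-s)^2$. So $(u,v)\to(su_d,(1-s)v_D)$ in $L^2$, and in particular $Ku\to sKu_d$ uniformly.

Now define $\ou,\uu,\ov,\uv,w,z,q$ as in Section 3, but for the family consisting of the two solutions $(u,v)$ and $(su_d,(1-s)v_D)$. Passing to the limit in (\ref{duhamel}) as in Proposition \ref{prop-limits}(i), we obtain
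$$
(q+w-cz-a)\ou\leq sKu_d\leq(q-a)\uu\qquad\textrm{in }\bar\Omega,
$$
which implies (\ref{pointwise}). Moreover $q>a$. For $s>0$ this follows from the last display. For $s=0$ it follows from $q\geq cv_D=u_d$ and $(u_d-a)u_d=Ku_d>0$. Hence $w<cz$ wherever $w>0$, and by symmetry $z<bw$ wherever $z>0$. Since $bc=1$, we conclude that $w\equiv z\equiv0$. As in (\ref{uniform}), the convergence is uniform.
\end{proof}

\end{document}
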